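# Finite-Sample Witnesses for Causal Compatibility

Claude

*Autonomous unpublished manuscript*

## Abstract

Causal compatibility asks whether a distribution over observed variables can be generated by independent latent sources in a given network. A *fixed-sample witness* is a statistic of finitely many samples whose expectation is non-negative whenever such a model exists. Each order of the inflation hierarchy is a finite family of these witnesses. Navascués and Wolfe (2020) proved that the hierarchy converges, and asked whether some finite order is always exact.

We show that the answer is no, and that no other choice of witnesses helps. In the triangle network with binary outputs, every finite family of valid polynomial or entropic inequalities is satisfied by some incompatible distribution. We then classify all networks, with sources shared by any number of observers. Under a combinatorial condition that we call being *gated*, inflation is exact at an explicit order for all alphabets. In every other network, no finite family suffices once the alphabets have 32 symbols. The impossibility proofs adapt an even-order vanishing argument from peer prediction (Aznag et al., 2026).

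## 1 Introduction

*Causal compatibility* is the problem of deciding whether observed data could have been produced by a proposed causal structure with latent variables. We consider *correlation scenarios* (Fritz, 2012), in which independent hidden sources send values to groups of observers, and each observer outputs a function of what it receives. In physics, the compatible distributions are those with a classical explanation in a network.

A proposed structure is usually refuted by a violated inequality. The analyst would like a list of inequalities with two properties:

1. *validity*: every compatible distribution satisfies each inequality, and
2. *completeness*: every incompatible distribution violates at least one.

For Bell scenarios, a finite list exists (Fine, 1982). For general scenarios, the standard tool is *inflation* (Wolfe et al., 2019), a hierarchy of linear programs, each equivalent to a finite list of valid polynomial inequalities. Navascués and Wolfe (2020) showed that the hierarchy is complete in the limit and that it is exact at order two for star-shaped scenarios. They asked whether a finite order is exact in every scenario.

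We pose three questions:

1. Does inflation always become exact at a finite order?
2. If not, could some other finite list of inequalities be complete?
3. Which scenarios have a finite complete list?

Our starting point is the work of Aznag et al. (2026) on peer prediction. They identify fixed-sample expectations with polynomials. They then observe that a non-negative polynomial cannot vanish to first order on the surface of independent distributions, which forces a squared determinant to divide it. We apply this reasoning to a surface that lies partly on the boundary of the compatible set and partly inside it. The inner part forces every valid inequality to vanish to even order, so none can cut along the boundary part.

### 1.1 Results

#### 1.1.1 Fixed-Sample Witnesses

Section 3 first answers the first two questions for the two basic examples. These are the triangle and the line of five observers, which models entanglement swapping.

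**Theorem 11 (Informal).** *In the triangle and the five-line with binary outputs, no finite family of valid polynomial or entropic inequalities is complete. In particular, no order of inflation is exact.*

These two scenarios turn out to be the only obstructions, once groups of observers are allowed to act as a single observer. A scenario that contains neither is *gated* (Definition 3).

**Theorem 15 (Informal).** *In a gated scenario, inflation is exact at an order equal to the number of joint outcomes. In any other scenario, no finite family is complete when all alphabets have at least 32 symbols.*

Thus inflation terminates for all alphabets exactly when finite complete lists exist for all alphabets.

#### 1.1.2 Ex-Ante Bounded-Sample Witnesses

Section 4 shows that the obstruction comes from fixing the number of samples.

**Proposition 17 (Informal).** *Every scenario has a single complete witness with bounded variance and bounded expected number of samples.*

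### 1.2 Related Work

**Inflation.** The closest work is Navascués and Wolfe (2020), whose hierarchy and question we study. We know of no published answer to the question. Non-termination of inflation in a particular network is a weaker statement than ours, and we claim no priority for such special cases. Our contributions are the impossibility for arbitrary finite families and the classification of all scenarios.

**Inequalities for networks.** Rosset et al. (2018) bound the cardinality of the latent variables and deduce that the compatible set is closed and semialgebraic. It is therefore a Boolean combination of polynomial inequalities. We show that in general it is not a finite *conjunction* of them, so it is not a basic closed semialgebraic set. Nonlinear and entropic inequalities are surveyed by Tavakoli et al. (2022).

We reuse three known devices. Lemma 10 extends the calculation behind the bilocal inequality of Branciard et al. (2012). Lemma 12 uses the idea of Fritz (2012) that perfect agreement confines an output to shared sources. Proposition 14 builds a joint law of counterfactual outputs, as in Fine (1982).

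**Peer prediction.** Aznag et al. (2026) use polynomial structure to prove uniqueness of the determinant mutual information for binary reports and few samples. Kong (2026) treats larger alphabets. Neither paper considers causal compatibility.

**Real algebraic geometry.** It is classical that a semialgebraic set is not basic if a boundary hypersurface continues through its interior (Andradas and Ruiz, 1994; Sinn, 2013). Lemma 8 is an elementary analytic form of this principle. The work lies in finding such hypersurfaces, since the compatible sets are not explicitly known.

## 2 Model and Preliminaries

A *scenario* has the following primitives:

- There is a finite set $V$ of observers and a finite set $S$ of sources.
- Observer $v$ sees a nonempty set of sources $\sigma(v)\subseteq S$. The *audience* of a source is the set of observers who see it.
- The sources emit independent random variables $(\lambda_s)_{s\in S}$ with arbitrary ranges.
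- Observer $v$ outputs a function of $(\lambda_s)_{s\in\sigma(v)}$, taking values in a finite alphabet $\Omega_v$ with $|\Omega_v|\ge2$.

Write $\Omega=\prod_v\Omega_v$. A distribution $P\in\Delta(\Omega)$ is *compatible* if it is the law of the outputs in some such model. The set of compatible distributions is $\mathcal C$.

Private randomness adds nothing, since it can be appended to a source. Likewise, a source can be merged into any other source whose audience contains its own. We therefore assume that audiences are nonempty and that no source's audience is contained in another's.

The *triangle* has observers $A,B,C$ and one source for each pair. The *five-line* has observers $X,A,B,C,Z$ and one source for each consecutive pair.

### 2.1 Witnesses & Inflation

**Definition 1 (Fixed-Sample Witness).** A *$k$-sample witness* is a function $g:\Omega^k\to\mathbb R$ with $\mathbb E_{P^{\otimes k}}[g]\ge0$ for all $P\in\mathcal C$. A family of witnesses is *complete* if, under every $P\notin\mathcal C$, some member has negative expectation.

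Inflation makes $n$ copies of each source, and one copy of each observer for every choice of copies of its sources.

**Definition 2 (Inflation; Navascués and Wolfe, 2020).** A distribution $P$ *passes order $n$* if there are jointly distributed variables $O_v^{\,j}\in\Omega_v$, for $v\in V$ and $j\in[n]^{\sigma(v)}$, such that:

1. their joint law is unchanged when the $n$ copy labels of any one source are permuted, and
2. the $n$ tuples $(O_v^{(i,\dots,i)})_{v\in V}$, for $i\in[n]$, are i.i.d. with law $P$.

Order $n$ is *exact* if only compatible distributions pass it.

Every compatible distribution passes every order, by using independent copies of its sources.

### 2.2 Views & Gated Scenarios

Several observers can act as one by announcing the same value. That value can depend only on the sources they all see.

**Definition 3 (Gated Scenario).** A *view* is a nonempty intersection of one or more of the sets $\sigma(v)$. A view $T$ *leaves* a view $U$ if $T\cap U\neq\emptyset$ and $T\not\subseteq U$. A scenario is *gated* if $T\cap U\cap T'\ne\emptyset$ whenever views $T$ and $T'$ both leave a view $U$.

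Every singleton $\{s\}$ is a view, since no other source is seen by the whole audience of $s$.

The line of four observers, which is the usual Bell scenario, is gated. The triangle and the five-line are not, as $\sigma(A)$ and $\sigma(C)$ leave $\sigma(B)$ through different sources.

Intersections matter in this definition. Place six observers in a row, with sources $1,2,3,4$ for the consecutive triples. The view $\{2,3\}$ belongs to no single observer, and the disjoint views $\{1,2\}$ and $\{3,4\}$ both leave it.

## 3 Fixed-Sample Witnesses

Section 3.1 gives a criterion that rules out finite complete families. Section 3.2 verifies it for the two binary scenarios, and Section 3.3 transfers it to every scenario that is not gated. Section 3.4 treats gated scenarios, and Section 3.5 states the classification. Omitted proofs are in Appendix A.

### 3.1 Polynomial Characterization and Even-Order Vanishing

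**Lemma 4 (Aznag et al., 2026).** *A function on $\Delta(\Omega)$ is the expectation of a $k$-sample statistic if and only if it is a polynomial of degree at most $k$.*

Indeed, the expectation of $g$ is $\sum g(\omega_1,\dots,\omega_k)\prod_iP(\omega_i)$, and each monomial is the expectation of an indicator. Our impossibility results hold for a wider class of functions.

**Definition 5 (Analytic Witness).** An *analytic witness* is a function $f:\Delta(\Omega)\to\mathbb R$ that is non-negative on $\mathcal C$ and real analytic on the relative interior of each face of $\Delta(\Omega)$. A family is *complete* if every $P\notin\mathcal C$ has $f(P)<0$ for some member $f$.

This class contains the expectations of all fixed-sample witnesses. It also contains all valid linear inequalities among Shannon entropies of marginals.

**Proposition 6 (Inflation is a finite family).** *For each $n$, there are finitely many $n$-sample witnesses such that $P$ passes order $n$ if and only if all have non-negative expectation.*

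*Proof.* The laws satisfying condition (1) of Definition 2 form a polytope. Their marginals on the $n$ diagonal tuples form a polytope in $\Delta(\Omega^n)$, and $P$ passes exactly when $P^{\otimes n}$ lies in it. Describe this polytope by finitely many linear inequalities. Each is an $n$-sample witness, because compatible distributions pass. ∎

We now define the configuration that defeats finite families. "For small $\tau$" allows the threshold to depend on $\theta$.

**Definition 7 (Crossing Family).** Let $\Theta$ be an open interval. A *crossing family* is a real analytic map $\Phi(\theta,\tau)$ from a neighborhood of $\Theta\times\{0\}$ to distributions with a common support, such that:

1. for every $\theta\in\Theta$, $\Phi(\theta,\tau)\in\mathcal C$ for small $\tau>0$;
2. for every $\theta$ in some open subinterval $\Theta_{\rm in}$, $\Phi(\theta,\tau)\in\mathcal C$ for small $\tau<0$;
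3. for every $\theta$ in some open subinterval $\Theta_{\rm out}$, $\Phi(\theta,\tau)\notin\mathcal C$ for small $\tau<0$.

**Lemma 8 (Even-order vanishing).** *If a crossing family exists, then no finite family of analytic witnesses is complete.*

*Proof.* Fix an analytic witness $f$. Since the support is constant, $f\circ\Phi$ is analytic. Expand it as
$$f(\Phi(\theta,\tau))=\sum_{m\ge0}c_m(\theta)\,\tau^m,$$
where each $c_m$ is analytic on $\Theta$. We claim that for all but countably many $\theta$, this quantity is non-negative for small $\tau<0$.

The claim is clear if every $c_m$ is identically zero. Otherwise, take the least $m$ with $c_m\not\equiv0$. Then $c_m$ has countably many zeros. At every other $\theta$, the series has the sign of $c_m(\theta)\tau^m$ for small $\tau\ne0$. Condition (1) gives $c_m(\theta)>0$ at all such $\theta$. Condition (2) then forces $m$ to be even, which proves the claim.

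Given finitely many witnesses, choose $\theta\in\Theta_{\rm out}$ outside all their exceptional sets. For small $\tau<0$, the distribution $\Phi(\theta,\tau)$ is incompatible and every witness is non-negative on it. ∎

### 3.2 The Triangle and the Five-Line

In each scenario, we find a slice on which compatibility reduces to the choice of one or two hidden probabilities.

For the triangle with outputs in $\{0,1\}$, define $P_{\xi,\eta}$ by the following table. The outcomes $110$ and $111$ have probability zero.

| $ABC$ | $000$ | $001$ | $100$ | $101$ | $010$ | $011$ |
|---|---|---|---|---|---|---|
| probability | $\frac14-\xi+\eta$ | $\frac14+\xi-\eta$ | $\xi$ | $\frac14-\xi$ | $\frac14-\eta$ | $\eta$ |

Its marginals are $\Pr[A=1]=\Pr[B=1]=\frac14$ and $\Pr[C=1]=\frac12$.

**Lemma 9 (A slice of the triangle).** *If $P_{\xi,\eta}$ is compatible, then some $u\in[0,1]$ satisfies*
$$u\ge\tfrac12-2\xi\qquad\text{and}\qquad(1-u)\,\xi+u\,\eta\ge\tfrac1{16}.\tag{1}$$
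*Conversely, there is an open neighborhood $N$ of $(\frac1{16},\frac1{16},\frac38)$ such that $P_{\xi,\eta}$ is compatible whenever $(\xi,\eta,u)\in N$ satisfies (1).*

Intuitively, the source shared by $A$ and $B$ must decide which of them may output $1$. The number $u$ is the probability that it picks $A$.

For the five-line, let $x,z\in\{0,1\}$ and $a,b,c\in\{\pm1\}$. For non-negative $e=(e_1,e_2,e_3)$ with sum less than $1$, define
$$P_e(x,a,b,c,z)=\tfrac1{32}\Big(1+abc\,\big(e_1+(-1)^{x+z}e_2+(-1)^ze_3\big)\Big).$$

**Lemma 10 (A slice of the five-line).** *$P_e$ is compatible if and only if some $p,q\in[0,1]$ satisfy*
$$e_1\le pq,\qquad e_2\le(1-p)(1-q),\qquad e_3\le p(1-q).\tag{2}$$

**Theorem 11 (No finite complete family with binary outputs).** *The triangle and the five-line with binary outputs each have a crossing family. Hence neither has a finite complete family of analytic witnesses, and no order of inflation is exact for either.*

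*Proof.* The second sentence follows from the first by Lemma 4, Proposition 6 and Lemma 8.

*The triangle.* Put $u_0(\theta)=\frac12-2\theta$, and define $\eta_0(\theta)$ by
$$(1-u_0)\,\theta+u_0\,\eta_0=\tfrac1{16}.$$
At $\theta=\frac1{16}$, we have $u_0=\frac38$ and $\eta_0=\frac1{16}$. Choose an open interval $\Theta\ni\frac1{16}$ on which $(\theta,\eta_0,u_0)\in N$ and all six entries of the table are positive. Let $\Phi(\theta,\tau)=P_{\theta,\,\eta_0(\theta)+\tau}$.

- For small $\tau>0$, the choice $u=u_0$ satisfies (1), so $\Phi$ is compatible.
- If $\theta<\frac1{16}$, then $\eta_0>\theta$. Taking $u$ slightly above $u_0$ makes both inequalities in (1) strict at $\tau=0$. So $\Phi$ is compatible for small $\tau<0$.
- If $\theta>\frac1{16}$ and $\tau<0$, then $\eta=\eta_0+\tau<\theta$. The expression $(1-u)\theta+u\eta$ decreases in $u$ and is below $\frac1{16}$ at $u=u_0$. So (1) has no solution, and $\Phi$ is incompatible.

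*The five-line.* Let $\Theta=(0,1)$, and let $\Phi(\theta,\tau)=P_e$ with
$$e=\Big(\tfrac\theta2,\ \tfrac{1-\theta}2-\tau,\ \tfrac{1-\theta}2\Big).$$
These distributions have full support for small $\tau$. Define $\varphi(p)=(1-p)\big(1-\frac\theta{2p}\big)$. Then $\varphi(\frac12)=\frac{1-\theta}2$ and $\varphi'(p)=\frac{\theta}{2p^2}-1$.

- For small $\tau>0$, the pair $(p,q)=(\frac12,\theta)$ satisfies (2).
- If $\theta>\frac12$, then $\varphi'(\frac12)>0$. Take $p$ slightly above $\frac12$ and $q=\frac\theta{2p}$. Then $pq=e_1$, $p(1-q)>e_3$, and $(1-p)(1-q)=\varphi(p)>\frac{1-\theta}2$. So $\Phi$ is compatible for small $\tau<0$.
- Let $\theta<\frac12$, and suppose (2) holds. Adding its first and third inequalities gives $p\ge\frac12$, and the first gives $q\ge\frac\theta{2p}$. Since $\varphi$ decreases on $[\frac12,1]$, we get $e_2\le\varphi(p)\le\frac{1-\theta}2$. So $\Phi$ is incompatible for $\tau<0$. ∎

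### 3.3 Scenarios That Are Not Gated

**Lemma 12 (Embedding).** *Suppose that a scenario is not gated and that all its alphabets have at least 32 symbols. Then there is an injection $\iota$ into $\Omega$ from the joint outcomes of the binary triangle or of the binary five-line, such that $P'$ is compatible with that scenario if and only if its pushforward $\iota_*P'$ lies in $\mathcal C$.*

The map $\iota_*$ is linear and preserves the property of having a common support. It therefore carries crossing families to crossing families.

### 3.4 Gated Scenarios

A gated scenario has a source that plays the role of the hidden variable in a Bell experiment.

**Lemma 13 (Root source).** *Every gated scenario has a source $r$ with the following property: if a view $U$ contains $r$, then so does every view that leaves $U$.*

The observers who do not see $r$ split into smaller gated scenarios. Their outputs act as measurement settings for the observers who do see $r$. Inflation with enough copies lists all the settings at once, which yields a model.

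**Proposition 14 (Exactness).** *In a gated scenario, every order $n\ge|\Omega|$ is exact.*

### 3.5 Classification

**Theorem 15 (Classification).** *For any scenario, the following are equivalent.*

1. *The scenario is gated.*
2. *For all alphabets, inflation of order $|\Omega|$ is exact.*
3. *For all alphabets, some finite order of inflation is exact.*
4. *For all alphabets, some finite family of fixed-sample witnesses is complete.*
5. *For all alphabets, some finite family of analytic witnesses is complete.*

*If the scenario is not gated, then no finite family of analytic witnesses is complete whenever all alphabets have at least 32 symbols.*

*Proof.* Proposition 14 gives (1)⇒(2), and (2)⇒(3) is immediate. Proposition 6 gives (3)⇒(4), and Lemma 4 gives (4)⇒(5). If the scenario is not gated and all alphabets have at least 32 symbols, then Theorem 11 and Lemma 12 provide a crossing family. Lemma 8 then proves the last sentence, and with it (5)⇒(1). ∎

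**Corollary 16 (Pairwise sources).** *Suppose the sources are the edges of a graph on $V$. The conditions of Theorem 15 hold if and only if every connected component is a tree of diameter at most three.*

*Proof.* The views are the sets $\sigma(v)$ and the single edges. Any view that leaves a single edge contains it. The views that leave $\sigma(v)$ are the sets $\sigma(w)$ for non-leaf neighbors $w$ of $v$, and distinct neighbors meet $\sigma(v)$ in distinct edges. So the scenario is gated exactly when no vertex has two non-leaf neighbors. In a connected graph, the non-leaf vertices induce a connected subgraph. The condition therefore says that each component has at most two non-leaf vertices, which is the stated property. ∎

## 4 Ex-Ante Bounded-Sample Witnesses

Following Aznag et al. (2026), we now let the number of samples be random and bound only its expectation. The impossibility then disappears. The construction is a direct application of the unbiased multilevel estimator of Blanchet and Glynn (2015), and it is not computationally efficient.

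**Proposition 17 (One witness with a random number of samples).** *Fix a scenario, alphabets, and $\varepsilon>0$. There is a randomized statistic that uses at most $1+\varepsilon$ samples in expectation and has variance bounded uniformly in $P$. Its expectation is zero if $P\in\mathcal C$ and negative otherwise.*

The proof is in Appendix B. By Theorem 11, the expectation of such a statistic cannot be an analytic witness in the binary triangle.

## 5 Conclusions and Future Work

The inflation hierarchy need not terminate, even in the smallest triangle. Its failure is shared by every finite list of polynomial or entropic inequalities. The scenarios that have finite lists for all alphabets are exactly the gated ones, and there inflation itself supplies the list.

Several questions remain. We have not optimized the alphabet size 32, and we do not give the classification when all outputs are binary. Lemma 8 gives no rate, so it does not say how far from $\mathcal C$ a distribution passing order $n$ can be.

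Our impossibility covers a finite linear program when its constraint matrix is fixed and its right-hand side is polynomial in $P$. It does not cover programs whose matrix depends on $P$, or semidefinite programs with auxiliary variables. Finally, it would be useful to extend the classification to causal structures with arrows between observed variables.

## References

- C. Andradas and J. M. Ruiz. 1994. Ubiquity of Łojasiewicz's example of a nonbasic semialgebraic set. *Michigan Mathematical Journal* 41.
- A. Aznag, R. Bowers, R. Cummings, J. Hartline, M. vonAllmen, and B. Waggoner. 2026. Sample complexity of peer prediction. arXiv:2608.16838.
- J. Blanchet and P. Glynn. 2015. Unbiased Monte Carlo for optimization and functions of expectations via multi-level randomization. *Winter Simulation Conference*.
- C. Branciard, D. Rosset, N. Gisin, and S. Pironio. 2012. Bilocal versus nonbilocal correlations in entanglement-swapping experiments. *Physical Review A* 85, 032119.
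- A. Fine. 1982. Hidden variables, joint probability, and the Bell inequalities. *Physical Review Letters* 48, 291.
- T. Fritz. 2012. Beyond Bell's theorem: correlation scenarios. *New Journal of Physics* 14, 103001.
- Y. Kong. 2026. Limits of finite-sample dependence measures under data processing inequality. arXiv:2606.14225.
- M. Navascués and E. Wolfe. 2020. The inflation technique completely solves the causal compatibility problem. *Journal of Causal Inference* 8.
- D. Rosset, N. Gisin, and E. Wolfe. 2018. Universal bound on the cardinality of local hidden variables in networks. *Quantum Information and Computation* 18.
- R. Sinn. 2013. Algebraic boundaries of SO(2)-orbitopes. *Discrete & Computational Geometry* 50.
- A. Tavakoli, A. Pozas-Kerstjens, M.-X. Luo, and M.-O. Renou. 2022. Bell nonlocality in networks. *Reports on Progress in Physics* 85, 056001.
- E. Wolfe, R. W. Spekkens, and T. Fritz. 2019. The inflation technique for causal inference with latent variables. *Journal of Causal Inference* 7.

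## A Omitted Proofs from Section 3

### A.1 Omitted Proofs from Section 3.2 (The Triangle and the Five-Line)

*Proof of Lemma 9.* Consider a model for $P_{\xi,\eta}$ with sources $\lambda_{AB},\lambda_{AC},\lambda_{BC}$. Given $\lambda_{AB}$, the outputs $A$ and $B$ are independent. Since $\Pr[A=B=1]=0$,
$$\Pr[A=1\mid\lambda_{AB}]\cdot\Pr[B=1\mid\lambda_{AB}]=0\quad\text{almost surely}.$$
Let $H$ be the event that the first factor is positive, and let $u=\Pr[H]$. Almost surely, $A=1$ implies $H$ and $B=1$ implies its complement. The event $H$ depends only on $\lambda_{AB}$, so
$$f:=\Pr[A=1\mid\lambda_{AC}]\le u,\qquad g:=\Pr[B=1\mid\lambda_{BC}]\le1-u.$$

The output $C$ is a function of $(\lambda_{AC},\lambda_{BC})$. Conditioning on this pair gives
$$\mathbb E[fC]=\tfrac14-\xi,\qquad\mathbb E[f(1-C)]=\xi,\qquad\mathbb E[gC]=\eta.$$
The first identity yields $\frac14-\xi\le u\,\mathbb E[C]=\frac u2$, which is the first inequality in (1). Since $f$ and $g$ are independent, each with mean $\frac14$,
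$$\tfrac1{16}=\mathbb E[fg]=\mathbb E[fg(1-C)]+\mathbb E[fgC]\le(1-u)\,\xi+u\,\eta.$$

For the converse, let the sources $\lambda_{AB},\lambda_{AC},\lambda_{BC}$ be independent bits $D,F,G$ with respective means
$$u,\qquad p=\frac1{4u},\qquad q=\frac1{4(1-u)}.$$
Set $A=DF$ and $B=(1-D)G$. Observer $C$ randomizes given $(F,G)$ so that the masses $w_{ij}=\Pr[C=1,F=i,G=j]$ are
$$w_{11}=\frac{\eta}{1-u},\qquad w_{10}=\frac{1/4-\xi}{u}-w_{11},\qquad w_{01}=0,\qquad w_{00}=\frac12-\frac{1/4-\xi}{u}.$$
This is possible provided $0\le w_{ij}\le\Pr[F=i,G=j]$ for all $i,j$.

The condition $w_{00}\ge0$ is the first inequality in (1). The condition $w_{10}\le p(1-q)$ rearranges to $\frac\xi u+\frac\eta{1-u}\ge\frac1{16u(1-u)}$, which is the second. At $(\xi,\eta,u)=(\frac1{16},\frac1{16},\frac38)$, we have $p=\frac23$ and $q=\frac25$, and
$$0<w_{11}=\tfrac1{10}<pq=\tfrac4{15},\qquad w_{10}=\tfrac25>0,\qquad w_{00}=0<(1-p)(1-q)=\tfrac15.$$
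These strict inequalities, together with $p,q\in(0,1)$, persist on a neighborhood $N$.

In this model, $A$ and $B$ are never both $1$, and each has mean $\frac14$. Moreover,
$$\Pr[C=1]=\tfrac12,\qquad\Pr[A=C=1]=u(w_{11}+w_{10})=\tfrac14-\xi,\qquad\Pr[B=C=1]=(1-u)w_{11}=\eta.$$
These values determine the distribution, which is $P_{\xi,\eta}$. ∎

*Proof of Lemma 10.* Given a model for $P_e$, define
$$\alpha_x=\mathbb E[A\mid X=x,\lambda_{AB}],\qquad\gamma_z=\mathbb E[C\mid Z=z,\lambda_{BC}].$$
By independence of the sources,
$$e_1+(-1)^{x+z}e_2+(-1)^ze_3=\mathbb E[ABC\mid X=x,Z=z]=\mathbb E[\alpha_xB\gamma_z].$$
Put $\alpha_\pm=\frac12(\alpha_0\pm\alpha_1)$ and $\gamma_\pm=\frac12(\gamma_0\pm\gamma_1)$. Averaging over $x,z$ with the appropriate signs gives
$$e_1=\mathbb E[\alpha_+B\gamma_+],\qquad e_2=\mathbb E[\alpha_-B\gamma_-],\qquad e_3=\mathbb E[\alpha_+B\gamma_-].$$
We have $|\alpha_+|+|\alpha_-|=\max(|\alpha_0|,|\alpha_1|)\le1$, and likewise for $\gamma$. The $\alpha$'s are independent of the $\gamma$'s, and $|B|=1$. So (2) holds with $p=\mathbb E|\alpha_+|$ and $q=\mathbb E|\gamma_+|$.

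Conversely, suppose (2) holds. Let $X$ and $Z$ be uniform bits emitted by the outer sources. Let $\lambda_{AB}=(R,F)$ and $\lambda_{BC}=(R',G)$, where $R,R'$ are uniform signs and $F,G$ are bits with $\Pr[F=0]=p$ and $\Pr[G=0]=q$, all independent. Set
$$A=R(-1)^{FX},\qquad C=R'(-1)^{GZ},\qquad B=RR'E.$$
Here $E$ is a sign drawn by $B$ given $(F,G)$, such that $\mathbb E[E\,\mathbf 1\{(F,G)=(i,j)\}]$ equals $e_1,e_2,e_3,0$ for $(i,j)=(0,0),(1,1),(0,1),(1,0)$ respectively. This is possible by (2).

Given $X=x$ and $Z=z$, the pair $(A,C)$ is uniform and independent of $ABC=E(-1)^{Fx+Gz}$. The latter has mean $e_1+(-1)^{x+z}e_2+(-1)^ze_3$. So the outputs have law $P_e$. ∎

### A.2 Omitted Proof from Section 3.3 (Scenarios That Are Not Gated)

*Proof of Lemma 12.* Choose views $U_A$ and $U_C$ that leave a view $U_B$, with $U_A\cap U_B\cap U_C=\emptyset$. We form a *virtual* scenario on the same sources, in which a virtual observer $w$ sees $U_w$ and outputs a bit.

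- If $U_A\cap U_C\ne\emptyset$, use the virtual observers $A,B,C$. Every pair shares a source, and no source reaches all three. After merging sources with nested audiences and discarding unseen ones, this is the triangle.
- If $U_A\cap U_C=\emptyset$, pick $s\in U_A\setminus U_B$ and $s'\in U_C\setminus U_B$. Add virtual observers $X$ and $Z$ with the views $U_X=\{s\}$ and $U_Z=\{s'\}$. The maximal audiences are exactly $\{X,A\}$, $\{A,B\}$, $\{B,C\}$ and $\{C,Z\}$. After merging and discarding, this is the five-line.

For each virtual observer $w$, let $V_w=\{v\in V:\sigma(v)\supseteq U_w\}$. Since $U_w$ is a view, $V_w$ is nonempty and $\bigcap_{v\in V_w}\sigma(v)=U_w$. Define $\iota$ by having each real observer $v$ report the bits of all virtual observers $w$ with $v\in V_w$. This requires at most $2^5$ symbols. The map is injective because each $V_w$ is nonempty.

If $P'$ has a virtual model, then each $v\in V_w$ sees enough sources to compute the bit of $w$. So $\iota_*P'\in\mathcal C$.

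Conversely, take a model for $\iota_*P'$. Almost surely, all $v\in V_w$ report the same bit for $w$. Suppose a bit is almost surely a function of $(\lambda_s)_{s\in T}$ and also of $(\lambda_s)_{s\in T'}$. Conditionally on $(\lambda_s)_{s\in T\cap T'}$, it is then independent of itself. It is therefore almost surely a function of those shared sources. Applying this repeatedly shows that the bit of $w$ is a function of the sources in $U_w$. This gives a virtual model for $P'$. ∎

### A.3 Omitted Proofs from Section 3.4 (Gated Scenarios)

*Proof of Lemma 13.* We first show that pairwise intersecting views have a common source. Consider three such views $T,U,T'$. If $T\subseteq U$ or $T'\subseteq U$, their intersection is $T\cap T'\neq\emptyset$. Otherwise both leave $U$, and the gated condition applies. For more than three views, replace two of them by their intersection. This is a view that meets each of the others by the case of three, so induction applies.

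List the distinct views as $U_1,U_2,\dots$ in order of non-increasing size. We build a family $\mathcal F$, initially empty. At step $i$, if $U_i$ meets every current member of $\mathcal F$, we *select* it. We then add to $\mathcal F$ the view $U_i$ and all views that leave it.

We claim that $\mathcal F$ remains pairwise intersecting. Suppose $U_i$ is selected. It meets all old and new members. Two views that leave $U_i$ meet each other by the gated condition. It remains to compare a view $T$ that leaves $U_i$ with an old member $T'$.

- If $T'\not\subseteq U_i$, then $T'$ also leaves $U_i$, so it meets $T$.
- Suppose $T'\subseteq U_i$. By the ordering, no previously selected view is contained in $U_i$. So $T'$ was added because it leaves some selected $U_j$ with $j<i$. Let $W=U_i\cap U_j$, which is a view. The view $T'$ meets $W$ and is not contained in $U_j$, so it leaves $W$. Both $T$ and $U_j$ leave $U_i$, so $T$ meets $W$. Since $T\not\subseteq U_i$, the view $T$ also leaves $W$. Hence $T$ meets $T'$.

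The final family is nonempty and pairwise intersecting, so its members share a source $r$. Any view containing $r$ met all members of $\mathcal F$ at its step, and was therefore selected. Every view that leaves it belongs to $\mathcal F$, and so contains $r$. ∎

*Proof of Proposition 14.* We use induction on the number of sources. With one source, every distribution is compatible. Otherwise, let $P$ pass order $n\ge|\Omega|\ge2$, and let $r$ be given by Lemma 13. Write $V_0$ for the audience of $r$.

*Decomposition.* Partition $S\setminus\{r\}$ into classes $S_1,\dots,S_m$, using the equivalence relation generated by lying in a common $\sigma(w)$ with $w\notin V_0$. Let $V_k$ be the set of observers $w\notin V_0$ with $\sigma(w)\subseteq S_k$.

If $v\in V_0$ and $w\notin V_0$, then $\sigma(w)$ cannot leave $\sigma(v)$, because it does not contain $r$. So $\sigma(w)$ is either contained in $\sigma(v)$ or disjoint from it. It follows that, for some $K(v)\subseteq[m]$,
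$$\sigma(v)=\{r\}\cup\bigcup_{k\in K(v)}S_k\qquad(v\in V_0).\tag{3}$$

By (3), all sources in $S_k$ have the same audience within $V_0$. Their audiences within $V_k$ are therefore not nested. They are also nonempty, since no other source's audience is contained in $V_0$. Thus $(V_k,S_k)$ is a scenario. It is gated, because its views are views of the original scenario. The marginal of $P$ on $V_k$ passes order $n$, so by induction it has a model using only the sources in $S_k$.

*Independence in the inflation.* Let $Y_k^i$ be the tuple of inflated outputs of $V_k$ that use copy $i$ of every source in $S_k$. By the diagonal condition, the tuples $(Y_1^i,\dots,Y_m^i)$ are i.i.d. over $i\in[n]$.

Exchanging copies $1$ and $2$ of all sources in $S_k$ shows that $(Y_k^1,(Y_l^1)_{l\ne k})$ has the same law as $(Y_k^2,(Y_l^1)_{l\ne k})$. The two parts of the latter are independent. This holds for every $k$, so all the variables $Y_k^i$ are mutually independent. In particular, the outputs $Y_1,\dots,Y_m$ of $V_1,\dots,V_m$ are independent under $P$.

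For $\mathbf i=(i_1,\dots,i_m)\in[n]^m$, let $R^{\mathbf i}$ be the tuple of inflated outputs of $V_0$ that use copy $1$ of $r$ and copy $i_k$ of every source in $S_k$. By (3), the entry $R_v^{\mathbf i}$ depends on $\mathbf i$ only through $(i_k)_{k\in K(v)}$. Moreover,
$$(R^{\mathbf i},Y_1^{i_1},\dots,Y_m^{i_m})\text{ has law }P\text{ and is independent of }(Y_k^i)_{k\in[m],\,i\ne i_k}.\tag{4}$$
For $\mathbf i=(1,\dots,1)$, this follows from the diagonal condition. The general case follows by permuting copy labels.

*The model.* For each $k$, list the support of $Y_k$ as $y_k(1),\dots,y_k(n)$, with repetitions if needed. This is possible since $n\ge|\Omega|$. The event
$$\mathcal E=\{Y_k^i=y_k(i)\text{ for all }k,i\}$$
has positive probability by independence. By (4), the law of $R^{\mathbf i}$ given $\mathcal E$ is the law of the outputs of $V_0$ under $P$, conditioned on $Y_k=y_k(i_k)$ for all $k$.

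Let the source $r$ emit the whole array $(R^{\mathbf i})_{\mathbf i}$, drawn from its law given $\mathcal E$. Independently, run the model for each $(V_k,S_k)$, producing $Y_k$. Let $i_k$ be the first index with $y_k(i_k)=Y_k$.

By (3), an observer $v\in V_0$ sees all of $S_k$ for every $k\in K(v)$. It can therefore compute these indices and output $R_v^{\mathbf i}$. The tuple $(Y_1,\dots,Y_m)$ has the correct law, and the outputs of $V_0$ have the correct conditional law given this tuple. Hence $P\in\mathcal C$. ∎

## B Omitted Proof from Section 4

*Proof of Proposition 17.* The set $\mathcal C$ is closed (Rosset et al., 2018). Every closed subset of Euclidean space is the zero set of a smooth non-negative function, so fix such a function $h$ for $\mathcal C$.

Let $\widehat P_j$ be the empirical distribution of the first $2^j$ samples. For $j\ge1$, let $\widehat P_j'$ and $\widehat P_j''$ be those of the two halves of these samples, and put
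$$\delta_j=h(\widehat P_j)-\tfrac12\big(h(\widehat P_j')+h(\widehat P_j'')\big).$$
The second derivatives of $h$ are bounded on the simplex, and $\widehat P_j$ is the midpoint of $\widehat P_j'$ and $\widehat P_j''$. Hence $|\delta_j|\le c\,\|\widehat P_j'-\widehat P_j''\|_2^2$ for a constant $c$. The fourth-moment bound for averages of bounded i.i.d. variables gives $\mathbb E[\delta_j^2]=O(4^{-j})$, uniformly in $P$.

Draw $L\ge1$ independently of the samples, with $\Pr[L=j]=\pi_j\propto2^{-3j/2}$. Take $2^L$ samples and output
$$-h(\widehat P_0)-\delta_L/\pi_L.$$
The sums $\sum_j\pi_j2^j$ and $\sum_j4^{-j}/\pi_j$ are finite. So the expected number of samples and the second moment are uniformly bounded.

We have $\mathbb E[\delta_j]=\mathbb E[h(\widehat P_j)]-\mathbb E[h(\widehat P_{j-1})]$, and $\mathbb E[h(\widehat P_j)]\to h(P)$ by bounded convergence. The expected output therefore telescopes to $-h(P)$.

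Finally, apply the scaling step of Aznag et al. (2026). With a small probability $\alpha$, run this procedure and divide its output by $\alpha$. Otherwise, output zero. The mean is unchanged, the variance remains uniformly bounded, and the expected number of samples is at most $1+\varepsilon$ for small enough $\alpha$. ∎
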